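\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Exact laws for the two-dimensional expansion of a dense Bose condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the planar expansion of a condensate that obeys the slave-boson equation of a dense Bose gas, with or without a hard disc in its way. Simulations have suggested that this is a slower version of the Gross-Pitaevskii expansion. We prove that the terminal velocity of every finite-variance state decreases strictly with the modulus of the chemical potential and lies below the Gross-Pitaevskii value. We then prove that at high density the two equations follow different laws. A dense cloud of norm $N$ accelerates: its kinetic energy grows as $\pi t^2\log(N/t^2)$ and its second moment as $\pi t^4\log(N/t^2)$, whatever its shape and chemical potential. The constant $\pi$ is exact for free expansion and is determined within a factor of two in the presence of the disc. The time needed to release the interaction energy is of order $\sqrt N$, so that it increases with the density.
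\end{abstract}

\maketitle

\section{Introduction}

The expansion of a dilute Bose-Einstein condensate is well understood on the basis of the Gross-Pitaevskii (GP) equation. A cloud released from a parabolic trap follows scaling solutions \cite{castin,kagan}. In two dimensions its mean square radius is exactly quadratic in time \cite{rosch}, and a denser cloud expands faster. When the flow meets an obstacle it produces vortex pairs \cite{frisch} or oblique dark solitons \cite{el}.

For a dense gas the slave-boson approach replaces the cubic term by a nonlinearity that saturates and depends on a chemical potential $\mu$ \cite{shukla,moseley,barros}. The result is called the strongly interacting gas (SIG) equation. Annibale, Gammal and Ziegler \cite{agz} solved it numerically for Gaussian clouds that expand past a disc, using six values of $\mu$. They found the same wakes as in the GP equation and an expansion that slows down as $\mu$ grows. They concluded that the SIG dynamics resembles the GP dynamics but is slower. We know of no analytic result on this expansion.

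The general theory of repulsive nonlinear Schr\"odinger equations does not supply one. The pseudo-conformal law \cite{gv} describes the limit $t\to\infty$. It gives ballistic spreading for pressures $\rho^\gamma$ with $\gamma>1$ \cite{cch}, while the logarithmic equation ($\gamma=1$) spreads faster by a factor $\sqrt{\log t}$ \cite{cg}. The pressure of the SIG equation at high density is $\sqrt\rho/2$. For such a gas the virial identity does not close, since the pressure is not comparable to the interaction energy. In particular, it does not exclude that the cloud breaks into very dense fragments that exert almost no pressure.

In this paper we prove the slowdown for all $\mu$ and all finite-variance initial states (Theorem \ref{t1}). Our main result is a universal law of accelerated expansion for dense clouds, which has no GP counterpart (Theorem \ref{t2}). It comes with a two-sided estimate of the release time (Theorem \ref{t3}). No scaling ansatz or hydrodynamic approximation is made.

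The lower bounds use optimal transport. Pairing a stress tensor with a Brenier map is an idea of Serre \cite{serre}, who used it for classical gases. The differentiated Monge-Amp\`ere equation is used as by Caffarelli \cite{caff} and Kolesnikov \cite{kol}, who treat log-concave target densities. The exact constant requires a target with an algebraic tail, which is not log-concave, and we show that the quantum stress has a favorable sign for this target. The reflection with which we treat the disc is borrowed from Planchon and Vega \cite{pv}.

Section \ref{s2} establishes the properties of the nonlinear term and the balance laws. Section \ref{s3} contains the expansion laws, their proofs and the comparison with the GP equation.

\section{Slave-Boson Equation}\label{s2}

With $\rho=|\Phi|^2$, the SIG equation of Ref.~\cite{agz} is
\[
i\hbar\,\partial_t\Phi=-\frac{Ja^2}{6}\Delta\Phi+J\,[\alpha_1-\alpha_2\chi(\rho)]\,\Phi,\qquad \chi=\partial_\rho\log Z ,
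\]
where $J,a,\alpha_2>0$ and
\begin{equation}\label{Z}
Z(\rho)=\int_{-\infty}^\infty e^{-(y-\mu/2)^2}G(\rho+y^2)\,dy,\qquad
G(s)=\frac{\sinh\sqrt s}{\sqrt s}=\prod_{m\ge1}\Big(1+\frac{s}{\pi^2m^2}\Big).
\end{equation}
We measure time in units of $\hbar/J\alpha_2$ and length in units of $a/\sqrt{6\alpha_2}$, and remove a constant potential by a phase factor. This gives
\begin{equation}\label{sig}
i\partial_t\Phi=-\Delta\Phi+f(\rho)\Phi,\qquad f=\chi_0-\chi,\qquad\chi_0=\chi(0).
\end{equation}
The interaction energy density $F$ and the pressure $P$ are
\[
F=\int_0^\rho f=\chi_0\rho-L,\qquad P=\rho f-F=L-\rho\chi,\qquad\text{where } L=\log\frac{Z(\rho)}{Z(0)} .
\]
The associated GP equation has $g\rho$ in place of $f$, with $g=f'(0)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\mu$.

\subsection{Properties of the nonlinear term}

\begin{lemma}\label{l1}
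(a) For every $\mu$, the function $\chi(\rho)$ is positive, strictly decreasing and strictly convex, and $\chi_0\le1/6$. Hence $0<f<\min(\chi_0,g\rho)$ and $P'>0$ for $\rho>0$.

(b) For each $\rho>0$, $f(\rho)$ is even in $\mu$ and strictly decreasing in $|\mu|$.

(c) For all $\rho\ge0$,
\[
c\min(\rho,\sqrt\rho)\le L\le\min(\rho/6,\sqrt\rho),\qquad P\ge\tfrac12\sqrt\rho-C\log(2+\rho).
\]
\end{lemma}

\begin{proof}
(a) Let $\langle\cdot\rangle$ be the average over $y$ with the normalized integrand of Eq.~(\ref{Z}). Put $A_k=\sum_{m\ge1}(\rho+y^2+\pi^2m^2)^{-k}$. Then $\chi=\langle A_1\rangle\in(0,1/6]$. Since $\partial_\rho\langle B\rangle=\langle\partial_\rho B\rangle+\Cov(A_1,B)$, we have
\begin{equation}\label{chi2}
\chi''=2\langle A_3\rangle-3\Cov(A_1,A_2)+\langle(A_1-\chi)^3\rangle .
\end{equation}
The negative logarithm of the weight has second $y$-derivative $2-2A_1+4y^2A_2\ge5/3$. The asymmetric Brascamp-Lieb inequality (Ref.~\cite{ccl}, Theorem 1.1 with $p=3$) therefore gives
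\[
|\Cov(A,B)|\le\tfrac35\|\partial_yA\|_3\|\partial_yB\|_{3/2},
\]
with norms taken in this average. Choosing $A=A_1$ and $B=|A_1-\chi|(A_1-\chi)$ and using H\"older's inequality, we also get $\|A_1-\chi\|_3^2\le\frac65\|\partial_yA_1\|_3^2$.

Next we use $|y|/(y^2+\pi^2m^2)\le1/(2\pi m)$ and H\"older's inequality $A_2^3\le A_3A_{3/2}^2$. They give
\[
|\partial_yA_1|^3=8|y|^3A_2^3\le\frac{8\,\zeta(3/2)^2}{(2\pi)^3}A_3\le\frac29A_3,\qquad
|\partial_yA_2|^{3/2}=8(|y|^3A_3)^{1/2}A_3\le8\Big[\frac{\zeta(3)}{(2\pi)^3}\Big]^{1/2}A_3\le0.56\,A_3 .
\]
The last two terms of Eq.~(\ref{chi2}) are thus bounded in modulus by $\frac95(\frac29)^{1/3}(0.56)^{2/3}\langle A_3\rangle<0.8\langle A_3\rangle$ and by $(\frac65)^{3/2}\frac29\langle A_3\rangle<0.3\langle A_3\rangle$. So $\chi''>0$. A bounded strictly convex function on $[0,\infty)$ is strictly decreasing, and $P'=\rho f'$.

(b) Put $M=\mu^2/4$. Symmetrizing Eq.~(\ref{Z}) in $y$ and expanding $\cosh\mu y$ gives
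\[
Z=\sqrt\pi\sum_{k\ge0}\frac{e^{-M}M^k}{k!}z_k,\qquad z_k(\rho)=\int_0^\infty\frac{e^{-s}s^{k-1/2}}{\Gamma(k+1/2)}G(\rho+s)\,ds .
\]
Since $z_{k+1}(\rho)=\int_0^\infty e^{-r}z_k(\rho+r)\,dr$, it follows that
\[
\partial_M\log Z=-1+\int_0^\infty e^{-r}\exp\Big(\int_0^r\chi(\rho+s)\,ds\Big)dr .
\]
By (a), the right side has a positive second derivative in $\rho$. Hence $\partial_Mf'=-\partial_M\partial_\rho^2\log Z<0$, while $f(0)=0$ for all $M$.

(c) The product formula gives $G(\rho)\le G(\rho+y^2)\le G(\rho)G(y^2)$, so $\log G(\rho)-C\le L\le\log G(\rho)$. Moreover $e^{\sqrt\rho}/(1+2\sqrt\rho)\le G(\rho)\le e^{\sqrt\rho}$, and $\chi\le\sum_m(\rho+\pi^2m^2)^{-1}\le1/(2\sqrt\rho)$. The claims follow from these bounds and from $0<L'\le1/6$.
\end{proof}

\subsection{Balance laws for the wave function}

The domain $\Omega$ is either the plane or the exterior $|x|>r_0$ of a disc, on whose boundary $\Phi=0$. The origin is the center of the disc, and the cloud may start anywhere. We assume throughout that
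\[
0\ne\Phi_0\in H^2(\Omega)\cap H_0^1(\Omega),\qquad |x|\Phi_0\in L^2(\Omega).
\]
By Lemma \ref{l1}(a), $\rho f'\le f\le\chi_0$, so the nonlinearity is globally Lipschitz. There is then a unique global solution, continuous in time with values in $H^2\cap H^1_0$, which conserves norm and energy (Ref.~\cite{caz}, Sec.~3.3). We extend it by zero into the disc and write
\[
N=\int\rho,\qquad K=\int|\nabla\Phi|^2,\qquad U=\int F(\rho),\qquad E=K+U,\qquad V=\int|x|^2\rho .
\]
The initial values of $\rho$, $K$ and $V$ carry the index $0$.

Let $j=2\,\mathrm{Im}(\Phi^*\nabla\Phi)$ and $S=4\,\mathrm{Re}(\nabla\Phi^*\otimes\nabla\Phi)$, and let $D^2$ denote the Hessian. In the sense of distributions on the plane,
\begin{equation}\label{bal}
\partial_t\rho+\nabla\cdot j=0,\qquad
\partial_tj+\nabla\cdot(S-D^2\rho+2PI)=2|\partial_r\Phi|^2\,\frac{x}{r_0}\,\delta_{\partial\Omega}.
\end{equation}
The right side is the force of the wall. It has the weight $4-2$, because $S$ and $\Delta\rho$ have the normal boundary values $4|\partial_r\Phi|^2$ and $2|\partial_r\Phi|^2$. Testing with truncations of $|x|^2$ and $x$ gives the virial relations
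\begin{equation}\label{vir}
V'=2\int x\cdot j,\qquad |V'|\le4\sqrt{VK},\qquad V''\ge8K+8\int P .
\end{equation}
The last one is an equality when there is no disc.

\section{Analytic treatment and results}\label{s3}

\subsection{Terminal velocity}

\begin{theorem}\label{t1}
For every $\Phi_0$ and $\mu$, with or without the disc, $U(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{vinf}
v_\infty^2:=\lim_{t\to\infty}\frac{V(t)}{Nt^2}=\frac4N\Big[K_0+\int F(\rho_0)\Big].
\end{equation}
For fixed $\Phi_0$, the velocity $v_\infty$ is even in $\mu$ and strictly decreasing in $|\mu|$. It is strictly smaller than the terminal velocity of the associated GP equation. At all densities $v_\infty^2<4K_0/N+4\chi_0$.
\end{theorem}

\begin{proof}
We use the pseudo-conformal argument \cite{gv}. Let
\[
\tilde K=\int\Big|\Big(\nabla-\frac{ix}{2t}\Big)\Phi\Big|^2,\qquad Q=\tilde K+U=E-\frac{V'}{4t}+\frac{V}{4t^2}.
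\]
Equation (\ref{vir}) gives
\begin{equation}\label{pc}
Q'\le-\frac2t\Big(\tilde K+\int P\Big).
\end{equation}
We have $\int|\nabla|\Phi||^2\le\tilde K$, so Ladyzhenskaya's inequality yields $U\le\frac g2\int\rho^2\le CN\tilde K$. Thus $Q'\le-2Q/[(1+CN)t]$, and $Q\to0$. It follows that $K\to E$ and that $|\sqrt K-\sqrt V/2t|\le\tilde K^{1/2}\to0$. This proves Eq.~(\ref{vinf}). The same argument applies to the GP equation, which is globally well posed in our class \cite{bg}. The comparisons follow from Lemma \ref{l1}(a) and (b).
\end{proof}

The trend seen in Ref.~\cite{agz} therefore holds for all $\mu\ge0$, and it is reversed for $\mu<0$.

\subsection{Accelerated expansion of a dense cloud}

Theorem \ref{t1} does not say how the terminal velocity is reached. To describe this, put
\[
t_0=\max\big(K_0^{1/2},V_0^{1/4}\big),\qquad\Lambda=\log(N/t^2).
\]
A Gaussian of peak density $\rho_c$ and width $d$ has $N=\pi\rho_cd^2$, $K_0=\pi\rho_c$ and $V_0=Nd^2$. Thus $t_0\ll\sqrt N$ precisely when $\rho_c\gg1$ and $d\gg1$. These orders of magnitude do not change if the Gaussian is cut off at a disc of radius $O(1)$ that lies at a distance $O(d)$ from its center.

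\begin{theorem}\label{t2}
For every $\Phi_0$ and every $t\ge t_0$ with $\Lambda\ge1$, both ratios
\[
\frac{K(t)}{\pi t^2\Lambda}\qquad\text{and}\qquad\frac{V(t)}{\pi t^4\Lambda}
\]
lie between $b-C\Lambda^{-1/4}$ and $1+C\Lambda^{-1/4}$. Here $b=1$ if there is no disc or if $\Phi_0(-x)=\pm\Phi_0(x)$, and $b=1/2$ otherwise. The constant $C$ does not depend on $\Phi_0$, $t$ or $r_0$.
\end{theorem}

For $t_0\le t\ll\sqrt N$ the root mean square radius of a free cloud is thus $t^2\sqrt{\pi\Lambda/N}$ to leading order. This expression contains neither $\mu$ nor the initial shape.

The interaction energy is always below $\chi_0N$, and it is initially close to this value for a dense cloud. We define the release time $\tau$ as the measure of the set of $t\ge0$ at which $U(t)\ge\chi_0N/2$.

\begin{theorem}\label{t3}
There are $c,C>0$ such that $t_0\le c\sqrt N$ implies $c\sqrt N\le\tau\le C\sqrt N$, with or without the disc.
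\end{theorem}

The origin of the law can be seen in the classical flow with $P=\sqrt\rho/2$. It has the solution $\rho=NR^2/[\pi(R^2+|x|^2)^2]$ with $R=t^2\sqrt{\pi/N}$. The second moment of this profile diverges logarithmically, and cutting it off at $\rho\sim1$ gives $\pi t^4\Lambda$. We do not assume that the solution is close to this profile. The profile serves only as the target of a transport map.

\subsection{Transport estimate for the expansion}

Fix $Y>0$, and put $\ell=\log(1+Y^2)$ and $n=N(1+Y^{-2})$. The target density is
\[
\nu(y)=e^{-W(y)}=\frac{n}{\pi(1+|y|^2)^2},\qquad|y|<Y .
\]
Direct integration gives
\begin{equation}\label{mom}
\int\nu=N,\qquad\int\sqrt\nu=\sqrt{\pi n}\,\ell,\qquad\int|y|^2\nu\le n\ell .
\end{equation}
Let $\sigma=e^h$ be a smooth positive density of mass $N$ on the plane. The Brenier map from $\sigma$ to $\nu$ is the unique gradient $\nabla\theta$ of a convex function that carries $\sigma$ to $\nu$. It is a smooth diffeomorphism onto the disc $|y|<Y$ (Ref.~\cite{cef}, Theorem 1). With $H=D^2\theta$ it satisfies
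\begin{equation}\label{ma}
\sigma=\nu(\nabla\theta)\det H .
\end{equation}

\begin{lemma}\label{l2}
If $\nabla h$ and $D^2h$ are bounded, then $H$ is bounded and $-\int\sigma\,H:D^2h\ge0$.
\end{lemma}

\begin{proof}
Indices on $\theta$, $h$ and $W$ denote derivatives, and those of $W$ are evaluated at $y=\nabla\theta$. In this proof the constants may depend on $h$ and $Y$. Define
\[
\cL=\sum_{i,k}(H^{-1})_{ik}\partial_i\partial_k-\sum_iW_i\partial_i .
\]
The cofactor matrix of $H$ is divergence free, so Eq.~(\ref{ma}) gives $\sigma\cL\psi=\nabla\cdot(\sigma H^{-1}\nabla\psi)$. At a given point we choose axes in which $H=\mathrm{diag}(\lambda_1,\lambda_2)$. Differentiating the logarithm of Eq.~(\ref{ma}) once and twice gives
\begin{equation}\label{dma}
\cL\theta_k=h_k,\qquad
\cL\theta_{kk}=h_{kk}+\sum_{i,m}\frac{\theta_{imk}^2}{\lambda_i\lambda_m}+\lambda_k^2W_{kk}.
\end{equation}

\emph{Step 1: $H$ is bounded.} This is Pogorelov's argument (cf.\ Ref.~\cite{gt}, Sec.~17.6). Let $z>\min\theta$ and $q=z-\theta$. The set $\{q>0\}$ is bounded, because the origin is interior to the range of $\nabla\theta$. Therefore
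\[
\Psi=\log q+\log\theta_{ee}+\tfrac12|\nabla\theta|^2
\]
attains a maximum over this set and over unit vectors $e$. At the maximum we may take $e=e_1$ and $\lambda_1\ge\lambda_2$. We use Eq.~(\ref{dma}) together with
\[
|\nabla\theta|<Y,\qquad W_{11}\ge-\tfrac12,\qquad\cL\theta=2-\nabla W\cdot\nabla\theta,\qquad\tfrac12\cL|\nabla\theta|^2=\Delta\theta+\nabla\theta\cdot\nabla h .
\]
This gives
\[
0\ge\cL\Psi\ge\frac{\lambda_1}2-C\Big(1+\frac1q+\frac1{\lambda_1}\Big)-\frac{\theta_1^2}{\lambda_1q^2}
+\Big[\frac{\theta_{112}^2}{\lambda_1^2\lambda_2}-\frac{\theta_2^2}{\lambda_2q^2}\Big].
\]
The condition $\partial_2\Psi=0$ reads $\theta_{112}/\lambda_1=\theta_2(q^{-1}-\lambda_2)$, so the square bracket is at least $-2Y^2/q$. Multiplying by $\lambda_1q^2$, we obtain $q\lambda_1\le C(1+q)$ at the maximum, with $C$ independent of $z$. Hence $(z-\theta)\theta_{ee}\le C(1+z-\min\theta)$ wherever $\theta<z$. Letting $z\to\infty$ bounds $H$.

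\emph{Step 2: a pointwise inequality.} Let $|H|^2=\tr H^2$. Equation (\ref{dma}) gives
\[
-H:D^2h+\tfrac12\cL|H|^2=T+\sum_k\lambda_k^3W_{kk},\qquad
T=\sum_{i,m,k}\Big(\frac1{\lambda_i}+\frac{\lambda_k}{\lambda_i\lambda_m}\Big)\theta_{imk}^2 .
\]
The sum containing $W_{kk}$ can be negative. To compensate we use a second divergence. With $h_k=\sum_m\theta_{kmm}/\lambda_m-\lambda_kW_k$ one finds
\[
\mathcal D:=\frac1\sigma\nabla\cdot(\sigma H^2\nabla W)=\sum_k\big[W_kB_k+\lambda_k^3(W_{kk}-W_k^2)\big],\qquad
B_k=\sum_m\frac{\lambda_k^2+\lambda_k\lambda_m+\lambda_m^2}{\lambda_m}\,\theta_{kmm}.
\]
Therefore
\begin{equation}\label{key}
-H:D^2h+\tfrac12\cL|H|^2-\tfrac12\mathcal D=T-\tfrac12\sum_kW_kB_k+\tfrac12\sum_k\lambda_k^3(W_{kk}+W_k^2).
\end{equation}
Put $r=\lambda_2/\lambda_1$, with no ordering of the eigenvalues. The terms on the right that contain $\theta_{111}$ or $\theta_{122}$ are
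\[
\frac2{\lambda_1}\theta_{111}^2+\frac{1+2r+3r^2}{\lambda_1r^2}\theta_{122}^2
-\frac{W_1\lambda_1}2\Big(3\theta_{111}+\frac{1+r+r^2}{r}\theta_{122}\Big).
\]
Completing the squares bounds them from below by
\[
-\frac{W_1^2\lambda_1^3}{16}\Big[\frac92+\frac{(1+r+r^2)^2}{1+2r+3r^2}\Big]
\ge-\frac{W_1^2\lambda_1^3}{16}\Big[\frac{11}2+2r^3\Big]
=-W_1^2\Big(\frac{11}{32}\lambda_1^3+\frac18\lambda_2^3\Big).
\]
The terms with $\theta_{222}$ or $\theta_{112}$ obey the same bound with the indices exchanged. After these substitutions the coefficient of $\lambda_1^3$ on the right of Eq.~(\ref{key}) is
\[
\tfrac12W_{11}+\tfrac5{32}W_1^2-\tfrac18W_2^2=\frac{2+y_1^2/2}{(1+|y|^2)^2}>0 .
\]
Here we used $W_k=4y_k/(1+|y|^2)$ and $W_{11}=4/(1+|y|^2)-8y_1^2/(1+|y|^2)^2$. The coefficient of $\lambda_2^3$ is positive by symmetry. So the expression (\ref{key}) is nonnegative.

\emph{Step 3: integration.} Multiply Eq.~(\ref{key}) by $\sigma\xi_R$, where $\xi_R=\xi(x/R)\ge0$ is a smooth cutoff that equals $1$ for $|x|<R$ and $0$ for $|x|>2R$. By Step 1, $\int\xi_R\sigma\mathcal D=O(1/R)$. Next,
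\[
\int\xi_R\sigma\cL|H|^2=\int|H|^2\big[\nu(\nabla\theta)\,\mathrm{cof}H:D^2\xi_R-\sigma\nabla W\cdot\nabla\xi_R\big].
\]
This is also $O(1/R)$, because the norm of $\mathrm{cof}H$ is at most $\Delta\theta$ and $\int_{|x|<2R}\Delta\theta\le4\pi RY$. Letting $R\to\infty$ completes the proof.
\end{proof}

When the disc is present, a bar denotes the average of a quantity over the two solutions $\Phi(x,t)$ and $\Phi(-x,t)$. Without the disc the bar has no effect. The averaged quantities satisfy Eq.~(\ref{bal}) with the averaged wall force, and they have the same $N$, $K$ and $V$.

\begin{proposition}\label{p}
Let $Y,\kappa>0$, and let $\cA(t)$ be either of the functions
\[
\cA_1=\frac4n\sqrt{\frac\pi\ell}\int\bar P\sqrt{\bar\rho},\qquad
\cA_2=4\kappa\sqrt{\pi\ell}-\frac4n\sqrt{\frac\pi\ell}\,(1+Y^2)\int\big(\kappa\bar\rho-\bar P\sqrt{\bar\rho}\,\big)_+ .
\]
Then for all $t>0$
\begin{equation}\label{tr}
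\int_0^t\cA(s)\,ds\le2\sqrt{K(t)}+2\sqrt{K_0},\qquad
\int_0^t(t-s)\cA(s)\,ds\le\sqrt{V(t)}+2t\sqrt{K_0}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing.} The density may have zeros, for instance at vortices, so we first smooth it. Let $\eta_\epsilon$ be the normalized kernel proportional to $\exp(-\sqrt{1+|x|^2/\epsilon^2})$. Each derivative of $\eta_\epsilon$ is bounded by a constant times $\eta_\epsilon$. Let $\sigma=e^h$, $\sigma v$, $\Sigma$, $p$ and $\varphi$ be the convolutions of $\eta_\epsilon$ with $\bar\rho$, $\bar j$, $\bar S$, $\bar P$ and the averaged wall force. Then $\sigma$ satisfies the hypotheses of Lemma \ref{l2}.

Since $2\Phi^*\nabla\Phi=\nabla\rho+ij$, the Cauchy-Schwarz inequality gives
\[
\Pi:=\Sigma-\sigma v\otimes v-\sigma\nabla h\otimes\nabla h\ge0 .
\]
In particular $\int\sigma|v|^2\le4K$. Equation (\ref{bal}) becomes $\partial_t\sigma+\nabla\cdot(\sigma v)=0$ and
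\begin{equation}\label{euler}
\sigma\dot v=-\nabla\cdot(\Pi-\sigma D^2h+2pI)+\varphi,\qquad\dot v:=\partial_tv+v\cdot\nabla v .
\end{equation}
The tensors in Eq.~(\ref{euler}) and their first spatial derivatives are bounded by $C_\epsilon\,\eta_\epsilon*(\bar\rho+\tr\bar S)$. As $\Phi$ is continuous in $H^2$, it follows that $\sigma\dot v$ is continuous in time with values in $L^1$.

\emph{Step 2: the force along the Brenier map.} Let $\nabla\theta$ be the Brenier map from $\sigma$ to $\nu$ at a fixed time. When the disc is present, $\sigma$ is even, and by uniqueness so is $\theta$. Then $\eta_\epsilon*\theta$ is even and convex, so $x\cdot\nabla(\eta_\epsilon*\theta)\ge0$. The wall force points along $x$, and therefore $\int\varphi\cdot\nabla\theta\ge0$.

We now integrate Eq.~(\ref{euler}) against $\nabla\theta$. We use $\Pi:H\ge0$, Lemma \ref{l2}, $\Delta\theta\ge2\sqrt{\det H}$ and Eq.~(\ref{ma}). The result is
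\[
\int\sigma\dot v\cdot\nabla\theta\ge2\int p\,\Delta\theta\ge4\int p\sqrt\sigma\,\omega,\qquad\omega=\nu(\nabla\theta)^{-1/2}.
\]
The weight satisfies $\sqrt{\pi/n}\le\omega\le\sqrt{\pi/n}\,(1+Y^2)$, and $\int\sigma\omega=\sqrt{\pi n}\,\ell$ by Eq.~(\ref{mom}). Moreover $p\sqrt\sigma\ge\kappa\sigma-(\kappa\sigma-p\sqrt\sigma)_+$. Consequently
\begin{equation}\label{force}
\int\sigma\dot v\cdot\nabla\theta\ge\sqrt{n\ell}\,\cA^\epsilon ,
\end{equation}
where $\cA^\epsilon$ is $\cA$ with $\sigma,p$ in place of $\bar\rho,\bar P$. The function $\cA^\epsilon(t)$ is continuous.

\emph{Step 3: convexity in time.} Let $\cC(t)$ be the maximum of $\int x\cdot y$ over all couplings of $\sigma_t$ and $\nu$. It is attained by $y=\nabla\theta_t(x)$. The product coupling and the Cauchy-Schwarz inequality give
\[
0\le\cC\le\sqrt{n\ell\,V_\epsilon},\qquad V_\epsilon=\int|x|^2\sigma .
\]
The field $v$ is smooth in $x$, and $\sigma|v|$ is integrable over finite time intervals. Hence its flow $X_{t\to s}$ exists for almost every starting point and carries $\sigma_t$ to $\sigma_s$ (Ref.~\cite{ags}, Proposition 8.1.8). Therefore
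\[
\cC(s)\ge u(s):=\int X_{t\to s}\cdot\nabla\theta_t\,\sigma_t\,dx,\qquad\text{with equality at }s=t .
\]
We have $|u'(s)|\le2\sqrt{n\ell K(s)}$. Exchanging the roles of $s$ and $t$ shows that $\cC$ is Lipschitz, with difference quotients bounded by averages of $2\sqrt{n\ell K}$. Furthermore,
\[
u''(s)=\int\sigma_s\dot v_s\cdot(\nabla\theta_t\circ X_{s\to t})\,dx .
\]
This is continuous at $s=t$, because $\sigma\dot v$ is continuous in $L^1$ and $\nabla\theta_t$ is bounded and continuous. With Eq.~(\ref{force}) we obtain, at every $t>0$,
\[
\liminf_{\delta\to0}\frac{\cC(t+\delta)+\cC(t-\delta)-2\cC(t)}{\delta^2}\ge\sqrt{n\ell}\,\cA^\epsilon(t).
\]
By Schwarz's criterion, $\cC(t)-\sqrt{n\ell}\int_0^t(t-s)\cA^\epsilon(s)\,ds$ is convex. We compare its slopes at $0$ and at $t$, and we compare its value at $t$ with its tangent at $0$. This gives Eq.~(\ref{tr}) with $\cA^\epsilon$ and $V_\epsilon$.

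Finally let $\epsilon\to0$. Then $V_\epsilon\to V$, and $(\sigma,p)\to(\bar\rho,\bar P)$ in $L^1$ and almost everywhere. Fatou's lemma applies to $\cA_1$. Dominated convergence applies to $\cA_2$, since its integrand is at most $\kappa\sigma$.
\end{proof}

\subsection{Proof of the expansion laws}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Upper bounds.} Fix $t$, and for $0\le s\le t$ let $w(s)=\max(t,V(s)^{1/4})$. Suppose first that $w\le\sqrt N$. We split the plane at the radii $R_1=w^2/\sqrt N$ and $R_2=w$. We use $L\le\sqrt\rho$ with the Cauchy-Schwarz inequality in the two inner regions, and $L\le\rho/6$ outside. This gives
\[
\int L\le R_1\sqrt{\pi N}+\sqrt{2\pi V\log(R_2/R_1)}+\frac{V}{6R_2^2}\le w^2\big(2+\sqrt{\pi\Lambda}\big).
\]
If $w>\sqrt N$, the final bound still holds, since $\int L\le N/6$.

Conservation of norm and energy gives $K=K_0+\int L(\rho)-\int L(\rho_0)$, and $K_0\le t^2$. Hence $K\le\beta^2w^2$ with $\beta^2=3+\sqrt{\pi\Lambda}$. By Eq.~(\ref{vir}), $w'\le\beta$ almost everywhere, and $w(0)=t$. For all $s\le t$ we conclude that
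\begin{equation}\label{up}
V(s)\le(1+\beta)^4t^4,\qquad K(s)\le\beta^2(1+\beta)^2t^2,\qquad\int L(\rho(s))\le\beta^2(1+\beta)^2t^2 .
\end{equation}
Since $(1+\beta)^4\le\pi\Lambda(1+C\Lambda^{-1/4})$, the upper bounds follow.

\emph{Lower bounds.} Take $\kappa=\sqrt b/2$. Lemma \ref{l1}(c) gives
\[
\bar P\ge\kappa\sqrt{\bar\rho}-C\log(2+\bar\rho).
\]
For $b=1$ this holds because $\bar\rho=\rho$. For $b=1/2$ it follows from $\sqrt{\rho(x)}+\sqrt{\rho(-x)}\ge\sqrt{2\bar\rho}$. Distinguishing $\bar\rho\le e^{2\Lambda}$ from $\bar\rho>e^{2\Lambda}$, we obtain
\[
\big(\kappa\bar\rho-\bar P\sqrt{\bar\rho}\,\big)_+\le C\min\big(\bar\rho,\sqrt{\bar\rho}\log(2+\bar\rho)\big)
\le C\Lambda\big[\min(\bar\rho,\sqrt{\bar\rho})+e^{-\Lambda}\bar\rho\big].
\]
By Lemma \ref{l1}(c) and Eq.~(\ref{up}), the integral of the right side is at most $C\Lambda^2t^2$ at all times $s\le t$.

We now choose $1+Y^2=e^\Lambda/\Lambda^2=N/(\Lambda^2t^2)$, which exceeds $1$. Then $\ell=\Lambda-2\log\Lambda\ge1/2$ and $n\ge N$, so that
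\[
\cA_2(s)\ge2\sqrt{b\pi\ell}-C\ge2\sqrt{b\pi\Lambda}-C,\qquad0\le s\le t .
\]
Proposition \ref{p} and $K_0\le t^2$ give
\[
\sqrt{K(t)}\ge\big(\sqrt{b\pi\Lambda}-C\big)t,\qquad\sqrt{V(t)}\ge\big(\sqrt{b\pi\Lambda}-C\big)t^2 .
\]
These imply the stated lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Eq.~(\ref{up}) with $t=c\sqrt N$. As $c\to0$ we have $c^2\beta^2(1+\beta)^2\to0$. For small $c$ it follows that $U=\chi_0N-\int L\ge\chi_0N/2$ throughout $[0,t]$. Hence $\tau\ge c\sqrt N$.

For the upper bound we use Proposition \ref{p} with $\cA_1$ and $Y=1$. Since $\int\bar P\sqrt{\bar\rho}\ge2^{-1/2}\int P\sqrt\rho$ and $K\le E$, we get
\begin{equation}\label{serre}
\int_0^\infty\!\!\int P\sqrt\rho\,dx\,dt\le2N\sqrt E .
\end{equation}
This has the form of Serre's bound for a classical gas \cite{serre}.

Put $\rho_*=\chi_0/2g$. Where $\rho\le\rho_*$ we have $F\le g\rho^2/2\le\chi_0\rho/4$, and everywhere $F\le\chi_0\rho$. So whenever $U\ge\chi_0N/2$, at least a quarter of the norm lies in the region $\rho>\rho_*$. In that region $P\sqrt\rho\ge c'\rho$ with $c'=c'(\mu)>0$, by Lemma \ref{l1}(a) and (c). Equation (\ref{serre}) then gives $\tau\le8\sqrt E/c'$. Finally $E\le K_0+N/6\le N$ for small $c$.
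\end{proof}

\subsection{Comparison with the GP equation}

For the GP equation $P=F$. For a real initial state, Eq.~(\ref{vir}) then gives $V\ge V_0+4Et^2$, with equality when there is no disc. Equation (\ref{pc}) gives $U\le V_0/4t^2$. A free Gaussian has therefore released half of its interaction energy by the time $d\sqrt{2/(g\rho_c)}$. Its terminal velocity grows like $\sqrt{\rho_c}$.

For the same Gaussian the SIG equation has a release time of order $d\sqrt{\rho_c}$, and its terminal velocity stays bounded as $\rho_c\to\infty$. The ratio of the two release times thus grows at least linearly with the density. During this long stage the second moment grows like $t^4\Lambda$ instead of $t^2$, so no constant rescaling of time turns one expansion into the other. The chemical potential enters the terminal velocity, but it drops out of the leading term in the accelerated stage.

\section{Conclusion}

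We have proved that the SIG expansion is asymptotically slower than the GP expansion, and that it slows down with $|\mu|$, for every finite-variance initial state. At high density the difference is qualitative. The cloud accelerates according to $V\simeq\pi t^4\log(N/t^2)$ and keeps its interaction energy for a time of order $\sqrt N$. The proofs hold for the full wave equation, whatever vortices or shock waves the flow contains.

The results have three limitations. First, for a general cloud and a disc the constant is only shown to lie between $\pi/2$ and $\pi$. We expect $\pi$ but have not proved it. Second, the law of Theorem \ref{t2} is approached logarithmically. The peak densities $8$ and $16$ used in Ref.~\cite{agz} do not reach its asymptotic regime, and very large $|\Phi|^2$ exceeds the filling of the hard-core lattice gas from which the equation was derived. Theorems \ref{t2} and \ref{t3} therefore describe the high-density limit of the equation itself, whereas Theorem \ref{t1} holds at every density. Third, we have determined the global motion of the cloud and not the local pattern of its wake.

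\end{document}
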